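# A filtration-free comparison of four criteria for the weak invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the martingale-coboundary decomposition in $\mathbb L^1$, the projective criterion of Dedecker and Rio, the Maxwell–Woodroofe condition and Hannan's condition. Durieu and Volný, and then Durieu, showed that for one prescribed filtration none of them implies another. We prove that in every ergodic dynamical system with positive entropy, for each of the sixteen subsets of these criteria, there is a function which satisfies the criteria in the subset and violates the others for *every* filtration. The functions satisfy the weak invariance principle and are absolutely regular at a rate arbitrarily close to $1/n$. They take two values in eight cases, three values in four cases, and have arbitrarily thin tails in the last four. These ranges are optimal for adapted functions.

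*MSC:* 60F05; 60F17; 60G10; 28D05; 60G42

*Keywords:* Stationary process; Weak invariance principle; Martingale approximation; Projective criterion; Choice of filtration; Absolute regularity

## 1. Introduction

Throughout, a dynamical system $(\Omega,\mathcal A,\mu,T)$ is a probability space with an invertible, bimeasurable, measure-preserving map. For a centred $f\in\mathbb L^2$, put $S_n(f)=\sum_{i=0}^{n-1}f\circ T^i$. The *invariance principle* holds for $f$ if the polygonal line through the points $(j/n,S_j(f)/\sqrt n)$, $0\le j\le n$, converges in law in $C[0,1]$ to $\sigma W$, where $W$ is a standard Brownian motion.

A *filtration* is a sequence $\mathcal G_i=T^{-i}\mathcal G_0$, $i\in\mathbb Z$, of sub-$\sigma$-algebras with $\mathcal G_0\subset\mathcal G_1$. We call $f$ *adapted* if it is $\mathcal G_0$-measurable, and *regular* if it is $\mathcal G_\infty$-measurable and $\mathbb E(f|\mathcal G_{-\infty})=0$. We write $P_i=\mathbb E(\cdot|\mathcal G_i)-\mathbb E(\cdot|\mathcal G_{i-1})$ and, for $q=1,2$,
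$$d_q(n)=\|\mathbb E(S_n(f)|\mathcal G_0)\|_q+\|S_n(f)-\mathbb E(S_n(f)|\mathcal G_n)\|_q .$$
The second term vanishes when $f$ is adapted. We recall four classical criteria, with the limit theorems they give in ergodic systems. Each is a condition on $f$ and a filtration together.

*Martingale-coboundary decomposition*

Following Gordin [10], one asks that
$$f=m+g-g\circ T,\qquad m,g\in\mathbb L^1,\quad m=P_0m. \tag{G}$$
For $f$ adapted and regular, this is equivalent to the convergence of $\sum_{i\ge0}\mathbb E(f\circ T^i|\mathcal G_0)$ in $\mathbb L^1$, see [18]. If $m\in\mathbb L^2$, the central limit theorem follows, but the invariance principle may fail [20].

*Projective criterion*

The condition
$$f\text{ is adapted and }\sum_{i\ge1}f\,\mathbb E(f\circ T^i|\mathcal G_0)\text{ converges in }\mathbb L^1 \tag{DR}$$
originates in Dedecker [3]. Dedecker and Rio [7] derived the invariance principle from it.

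*Maxwell–Woodroofe condition*

This is the requirement
$$\sum_{n\ge1}n^{-3/2}d_2(n)<\infty. \tag{MW}$$
For adapted $f$, it gives the central limit theorem by Maxwell and Woodroofe [13] and the invariance principle by Peligrad and Utev [15]. The non-adapted form is due to Volný [19].

*Hannan's condition*

The invariance principle also holds if
$$f\text{ is regular and }\sum_{i\in\mathbb Z}\|P_0(f\circ T^i)\|_2<\infty, \tag{H}$$
see Hannan [12] and Dedecker, Merlevède and Volný [6].

Durieu and Volný [9] proved that, in every ergodic system with positive entropy, none of (G), (DR), (MW) implies another. Durieu [8] added (H). He showed that the first three together do not imply it, and that it can hold when all three fail. A further example appears in [5], and [8, 9] remain the references for this comparison in the recent paper [2].

The theorems of [8, 9] concern a filtration fixed in advance. Whoever applies a criterion, however, is free to choose the filtration, and Queffélec and Volný [16] have shown that this choice affects the existence of a martingale approximation. To separate the ranges of application of two criteria, one needs a process for which one criterion works and no filtration makes the other work. We construct such processes for every combination of the four criteria.

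The theorem is stated in Section 2. Section 3 gives necessary conditions for the criteria which involve only the law of the process. Section 4 studies a family of functions depending on a few sequences, and these sequences are chosen in Section 5.

## 2. Main results

We first observe that the choice of filtration matters for the known examples.

**Remark 1.** The first three counterexamples of [9] and the two main ones of [8] have the form $f=\sum_k\theta_ke_{-N_k}\mathbb 1_{A_k}$, in notation used only in this remark. The $e_i=e_0\circ T^i$ are i.i.d. symmetric signs, independent of a $\sigma$-algebra $\mathcal C=T^{-1}\mathcal C$. The $N_k$ increase strictly, the $A_k\in\mathcal C$ are disjoint, and $\mu(A_k\Delta T^{-i}A_k)\le\varepsilon_k$ for $0\le i\le N_k$, with $\varepsilon_k$ as small as one likes. *If $\sum_k\theta_kN_k\sqrt{k\varepsilon_k}<\infty$, then $f$ satisfies all four criteria for $\mathcal G_0=\mathcal C\vee\sigma(f\circ T^j,\ j\le0)$.*

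**Proof.** Given $\mathcal C$, the $\sigma$-algebra $\mathcal G_0$ reveals exactly the signs $e_{j-N_l}$ with $j\le0$ and $T^j\omega\in A_l$. So, for $i\ge1$, $\mathbb E(e_{i-N_k}\mathbb 1_{T^{-i}A_k}|\mathcal G_0)$ vanishes outside the union of the sets $T^{-i}A_k\cap T^{-j}A_l$ with $j=i-N_k+N_l\le0$. This relation forces $l<k$, $i\le N_k$ and $0<i-j\le N_k$, so each of these sets has measure at most $\varepsilon_k$. Hence
$$\sum_{i\ge1}\|\mathbb E(f\circ T^i|\mathcal G_0)\|_2\le\sum_k\theta_kN_k\sqrt{k\varepsilon_k}<\infty,$$
which implies the four criteria. □

Call $f'$ a *copy* of $f$ if it is defined on some dynamical system $(\Omega',\mathcal A',\mu',T')$ and the processes $(f'\circ T'^i)_{i\in\mathbb Z}$ and $(f\circ T^i)_{i\in\mathbb Z}$ have the same law. We say that a criterion *fails intrinsically* for $f$ if it fails for every copy of $f$ and every filtration. For (G), (MW) and (H), this includes the filtrations to which the function is not adapted.

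The next remark is Remark 3 of [9]. It limits the values that an example can take.

**Remark 2.** *Let $f$ be adapted and regular. If $f$ is bounded, (G) implies (DR). If $1/f$ is bounded, (DR) implies (G).*

**Proof.** Multiplication by a bounded function is continuous on $\mathbb L^1$. □

Let $\beta(n)$ be the coefficient of absolute regularity between $\sigma(f\circ T^i,\ i\le0)$ and $\sigma(f\circ T^i,\ i\ge n)$.

**Theorem.** *Let $(\Omega,\mathcal A,\mu,T)$ be an ergodic dynamical system with positive entropy, and let $\Lambda$ be any subset of $\{\mathrm{(G)},\mathrm{(DR)},\mathrm{(MW)},\mathrm{(H)}\}$. Let $\psi,\ell:[0,\infty)\to[0,\infty)$ be nondecreasing and tend to infinity. There exist a filtration $(\mathcal F_i)$ generated by an i.i.d. sequence and a centred, integer-valued, $\mathcal F_0$-measurable function $f$ with moments of all orders such that:*

(i) *every criterion in $\Lambda$ holds for $f$ and $(\mathcal F_i)$;*

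(ii) *every criterion outside $\Lambda$ fails intrinsically for $f$;*

(iii) *$f$ satisfies the invariance principle with $\sigma>0$, and $\beta(n)=\mathrm O(\ell(n)/n)$;*

(iv) *the values of $f$ are as follows:*

- (a) *if $\Lambda$ contains both or neither of (G) and (DR), they lie in $\{-1,1\}$;*
- (b) *if $\Lambda$ contains (DR) but not (G), they lie in $\{-1,0,1\}$;*
- (c) *if $\Lambda$ contains (G) but not (DR), then $\mathbb E\,\psi(|f|)<\infty$.*

In particular, no three of the criteria imply the fourth, even if one may change the filtration and enlarge the space. This contains the main theorems of [8] and [9].

By Remark 2, $f$ cannot be two-valued in case (b) and cannot be bounded in case (c). Thus, for adapted regular functions, Remark 2 accounts for all the relations between the four criteria in the bounded class and in the two-valued class.

**Remark 3.** Let $\mathcal N_0=\sigma(f\circ T^i,\ i\le0)$. By conditioning on $\mathcal N_0\subset\mathcal F_0$, those of (G), (DR), (MW) which belong to $\Lambda$ also hold for the natural filtration. We make no such claim for (H).

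**Remark 4.** *In (iii), the rate cannot be replaced by $\mathrm O(n^{-1-\varepsilon})$ with $\varepsilon>0$, unless $\Lambda$ contains all four criteria.*

**Proof.** McLeish's inequality [14] gives $\|\mathbb E(f\circ T^n|\mathcal N_0)\|_p\le C\beta(n)^{1/p-1/q}\|f\|_q$ for $1\le p\le q$. With the faster rate, $\sum_n\|\mathbb E(f\circ T^n|\mathcal N_0)\|_p<\infty$ for some $p>1$. This gives (G) and, by Hölder's inequality, (DR). Also $\sum_nn^{-1/2}\|\mathbb E(f\circ T^n|\mathcal N_0)\|_2<\infty$, which is known to imply (MW) and (H), see [4, 13]. □

## 3. Preliminary

In this section the dynamical system, the centred function $f\in\mathbb L^2$ and the filtration $(\mathcal G_i)$ are arbitrary. Each lemma bounds a quantity which depends only on the law of $(f\circ T^i)_{i\in\mathbb Z}$.

**Lemma 1.** *Let $\varphi:\mathbb R\to[0,\infty)$ be convex and $1$-Lipschitz. Let $q\in\{1,2\}$, $1\le n\le N$, $U=S_n(f)$ and $V=U\circ T^N$. Then*
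$$\|\varphi(U)\|_q-\|\varphi(U+V/2)\|_q\le d_q(n).$$
*Moreover, (G) implies $\sup_nd_1(n)<\infty$.*

**Proof.** Put $X=\mathbb E(U+V/2|\mathcal G_n)$. By Jensen's inequality, $\|\varphi(X)\|_q\le\|\varphi(U+V/2)\|_q$. Since $\mathcal G_n\subset\mathcal G_N$,
$$\|\mathbb E(V|\mathcal G_n)\|_q\le\|\mathbb E(V|\mathcal G_N)\|_q=\|\mathbb E(U|\mathcal G_0)\|_q.$$
Therefore $\|\varphi(U)-\varphi(X)\|_q\le\|U-X\|_q\le d_q(n)$, and the inequality follows. Under (G), $S_n(f)=S_n(m)+g-g\circ T^n$, so $d_1(n)\le\|m\|_1+6\|g\|_1$. □

**Lemma 2.** *If (DR) holds, there is a finite $M$ such that $|\mathbb E(\Psi\sum_{j=1}^nf\circ T^j)|\le M$ for all $n\ge1$ and all $\sigma(f\circ T^i,\ i\le0)$-measurable $\Psi$ with $|\Psi|\le|f|$.*

**Proof.** Such a $\Psi$ is $\mathcal G_0$-measurable, so the expectation is bounded by $\|\sum_{j=1}^nf\,\mathbb E(f\circ T^j|\mathcal G_0)\|_1$. These norms are bounded in $n$. □

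The last lemma is classical.

**Lemma 3.** *If (H) holds, then $\sum_{n\ge0}|\mathbb E(f\cdot f\circ T^n)|<\infty$.*

**Proof.** Put $\pi_i=\|P_0(f\circ T^i)\|_2$. By regularity, $\mathbb E(f\cdot f\circ T^n)=\sum_j\mathbb E(P_jf\cdot P_j(f\circ T^n))$. Its modulus is at most $\sum_j\pi_{-j}\pi_{n-j}$, and the sum over $n$ is at most $(\sum_i\pi_i)^2$. □

## 4. General approach

As in [9], we use one function made of levels with disjoint supports, and we translate each criterion into a numerical series. The levels themselves are different. Our process is a rapidly mixing noise, interrupted by rare *episodes*. In an episode of the first kind, the partial sums move by a height $L$, stay near that height for a while, and come back. This motion is much larger than the noise, so it shows in the law of the partial sums, where Lemmas 1 and 2 detect it. Episodes of the second kind oscillate, and Lemma 3 detects them.

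The idea of building an absolutely regular coboundary from rare random signs, each followed by a run and an opposite run, comes from Giraudo and Volný [21].

### 4.1. The model

From now on, $(\Omega,\mathcal A,\mu,T)$ is ergodic with positive entropy.

*Parameters.* Let $(L_k)_{k\ge20}$ be integers with
$$L_k\ge k^{10},\qquad L_{k+1}\ge L_k^{13}. \tag{1}$$
Let $K_1,K_2$ be disjoint, possibly empty, subsets of $\{20,21,\dots\}$. The elements of $K=K_1\cup K_2$ are the *levels*.

For $k\in K_1$, we are given a real number $a_k$ and integers $r_k,\theta_k$ such that
$$k^{-2}\le a_k\le1,\qquad20\le r_k\le k^5,\qquad0\le\theta_k\le k^5,\qquad\sum_{k\in K_1}a_k<\infty. \tag{2}$$
We put
$$p_k=a_k^2/L_k^2,\quad N_k=r_kL_k,\quad D_k=3N_k,\quad h_k=L_k,\quad c_k=\mathbb 1_{[0,L_k)}-\mathbb 1_{[N_k,N_k+L_k)} .$$
For $k\in K_2$, we put
$$p_k=1/L_k^2,\quad D_k=2L_k,\quad h_k=1,\quad c_k(i)=(-1)^i\,\mathbb 1_{[0,2L_k)}(i).$$
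In both cases $c_k$ is a function on $\mathbb Z$. Its partial sums $\gamma_k(i)=\sum_{j\le i}c_k(j)$ satisfy $0\le\gamma_k\le h_k$ and vanish outside $[0,D_k)$. For $k\in K_1$, they vanish outside $[0,N_k+L_k)$ and equal $L_k$ on $[L_k,N_k)$.

By (1) and (2),
$$N_k\le L_k^{3/2}\quad\text{and}\quad p_kN_k\ge L_k^{-2}\qquad(k\in K_1). \tag{3}$$
For every level, $p_kD_k\le3k^5/L_k$, and this bound is at least halved from $k$ to $k+1$. Thus, for all $k\ge20$, with sums taken over levels,
$$\sum_{j\ge k}p_jD_j\le\frac{6k^5}{L_k}\le\frac12,\qquad\sum_{j>k}p_jD_j\le\frac{6(k+1)^5}{L_k^{13}}\le L_k^{-12}. \tag{4}$$

*The filtration.* Let $0<\lambda<1$. Consider independent symmetric random variables $\zeta_0$ and $\xi_0$ with the following laws. For $k\in K$, $|\zeta_0|=k$ with probability $p_k$, and $\zeta_0=0$ otherwise. With probability $\lambda$, $\xi_0=0$, and $|\xi_0|=1$ otherwise. The entropy of $\zeta_0$ is $\mathrm O(\sum_k\sqrt{p_k})=\mathrm O(1/L_{20})$, with an absolute constant. The entropy of $\xi_0$ tends to $0$ as $\lambda\to1$.

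Sinai's theorem [17] says that an ergodic automorphism of a Lebesgue space with entropy $h$ has as a factor every Bernoulli shift on a finite or countable alphabet with finite entropy at most $h$. We apply it to the factor generated by a finite partition of positive entropy. For $L_{20}$ large and $\lambda$ close to $1$, which we assume, we can therefore define $\zeta_0,\xi_0$ on $\Omega$ so that the pairs $(\zeta_i,\xi_i)=(\zeta_0,\xi_0)\circ T^i$ are i.i.d. Let
$$\mathcal F_i=\sigma(\zeta_j,\xi_j,\ j\le i).$$
The $\sigma$-algebra $\mathcal F_{-\infty}$ is trivial, so centred adapted functions are regular.

*Episodes.* Put $D_0=h_0=0$ and $\tau_s=D_{|\zeta_s|}$. Let
$$B=\{\tau_{-i}\le i\text{ for all }i\ge1\}\in\mathcal F_{-1},\qquad Z_k=\operatorname{sign}(\zeta_0)\,\mathbb 1_{\{|\zeta_0|=k\}}\mathbb 1_B\quad(k\in K).$$
By (4), $\kappa:=\mu(B)\ge1-\mathbb E\tau_0\ge1/2$. Each $Z_k$ is $\mathcal F_0$-measurable, with $\mathbb E(Z_k|\mathcal F_{-1})=0$ and $\mu(Z_k\ne0)=\kappa p_k$.

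If $Z_k\circ T^s\ne0$, we say that an episode of level $k$ starts at time $s$ and occupies $[s,s+D_k)$. If another episode starts at $t>s$, the definition of $B$ gives $t\ge s+D_k$. So episodes never overlap, and the sets
$$E_{k,i}=\{Z_k\circ T^{-i}\ne0\},\qquad k\in K,\ 0\le i<D_k,$$
are pairwise disjoint. Define
$$b_k=\sum_ic_k(i)\,Z_k\circ T^{-i},\qquad\Gamma_k=\sum_i\gamma_k(i)\,Z_k\circ T^{-i},\qquad b=\sum_{k\in K}b_k,\qquad\Gamma=\sum_{k\in K}\Gamma_k .$$
At each point, each sum has at most one nonzero term. Hence $|b|\le1$, and the series for $b$ converges in every $\mathbb L^p$, $p<\infty$. We have
$$b_k=\Gamma_k-\Gamma_k\circ T^{-1},\qquad\mathbb E(b_k\circ T^j|\mathcal F_0)=\sum_{i\ge0}c_k(i+j)\,Z_k\circ T^{-i}\quad(j\ge0). \tag{5}$$

*The function.* For $k\in K_1$, call $\Pi_k=\bigcup_{L_k\le i<N_k}E_{k,i}$ the *plateau* of level $k$. Note that $b=0$ on it. Let $w=0$ on $\{b\ne0\}$, $w=\theta_k$ on $\Pi_k$, and $w=1$ elsewhere. Let $\eta\in\{-1,1\}$ be the last nonzero term of $(\xi_i)_{i\le0}$. We set
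$$f=b+y,\qquad y=w\eta. \tag{6}$$
The functions $b$ and $w$ depend only on $(\zeta_i)$, and $\eta$ only on $(\xi_i)$. The function $f$ is integer-valued and $\mathcal F_0$-measurable, and
$$|f|=\theta_k\text{ on }\Pi_k\quad(k\in K_1),\qquad|f|=1\text{ elsewhere}. \tag{7}$$
Since $\theta_k\le k^5$ and $\mu(\Pi_k)\le3k^5/L_k$, both $w$ and $f$ have moments of all orders. Both $b$ and $y$ are centred.

Below, $C$ denotes constants which may depend on $f$, but not on $k$, on $n$ or on a filtration. We first show that the noise $y$ is harmless.

**Lemma 4.** *For $j\ge0$, $\|\mathbb E(y\circ T^j|\mathcal F_0)\|_{16}\le\lambda^j\|w\|_{16}$. Moreover $y=m+g_0-g_0\circ T$, where $m,g_0\in\mathbb L^{16}$, $(m\circ T^i)$ is a martingale difference sequence for $(\mathcal F_i)$, and $\|m\|_2^2\ge1/2$. Finally, $\|S_n(y)\|_{16}\le C\sqrt n$.*

**Proof.** We have $\mathbb E(\eta\circ T^j|\xi_i,\ i\le0)=\lambda^j\eta$. By the independence of $(\zeta_i)$ and $(\xi_i)$,
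$$\mathbb E(y\circ T^j|\mathcal F_0)=\lambda^j\eta\,\mathbb E(w\circ T^j|\mathcal F_0),\qquad\mathbb E(y\cdot y\circ T^j)=\lambda^j\,\mathbb E(w\cdot w\circ T^j)\ge0. \tag{8}$$
This proves the first bound. The series $g_0=\sum_{j\ge0}\mathbb E(y\circ T^j|\mathcal F_{-1})$ and $m=\sum_{j\ge0}P_0(y\circ T^j)$ then converge in $\mathbb L^{16}$ and give the decomposition. By (4), $w=1$ on a set of measure at least $1/2$. So (8) yields $\|m\|_2^2=\lim_n\|S_n(y)\|_2^2/n\ge\mathbb Ew^2\ge1/2$. The last bound follows from Burkholder's inequality $\|S_n(m)\|_{16}\le C\sqrt n\,\|m\|_{16}$, see [11]. □

On the time scale of a level $k\in K_1$, everything except $b_k$ is small compared with $L_k$.

**Lemma 5.** *For $k\in K_1$ and $1\le n\le2N_k$, we have $\|S_n(f-b_k)\|_{16}\le CL_k^{3/4}$.*

**Proof.** By Lemma 4 and (3), $\|S_n(y)\|_{16}\le CL_k^{3/4}$. The function $\sum_{j<k}\Gamma_j$ is bounded by $L_k^{1/13}$, so (5) gives $|S_n(\sum_{j<k}b_j)|\le2L_k^{1/13}$. The function $\sum_{j>k}b_j$ is bounded by $1$ and, by (4), vanishes outside a set of measure at most $L_k^{-12}$. Hence $\|S_n(\sum_{j>k}b_j)\|_{16}\le nL_k^{-3/4}\le2L_k^{3/4}$. □

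The next estimate will rule out both (G) and (MW).

**Lemma 6.** *Let $k\in K_1$, $9L_k\le n\le N_k-L_k$ and $q\in\{1,2\}$. For every copy of $f$ and every filtration,*
$$d_q(n)\ge\frac{L_k\,(p_kn)^{1/q}}{40}-\frac C{L_k}.$$

**Proof.** Write $L,N,p$ for $L_k,N_k,p_k$. Put $\varphi_t(x)=(|x|-tL)^+$, $U=S_n(f)$ and $V=U\circ T^N$. By Lemma 1, it is enough to prove the bound for
$$\delta=\|\varphi_{0.54}(U)\|_q-\|\varphi_{0.54}(U+V/2)\|_q,$$
since $\delta$ is the same for all copies of $f$.

Let $U_k=S_n(b_k)$, $V_k=U_k\circ T^N$ and $R=U-U_k$. The inequality $\varphi_{t+t'}(x+x')\le\varphi_t(x)+\varphi_{t'}(x')$ gives
$$\varphi_{0.56}(U_k)\le\varphi_{0.54}(U)+\varphi_{0.02}(R),$$
$$\varphi_{0.54}(U+V/2)\le\varphi_{0.5}(U_k+V_k/2)+\varphi_{0.02}(R)+\varphi_{0.02}(R\circ T^N).$$
By Lemma 5, $\mathbb E\,\varphi_{0.02}(R)^2\le(50/L)^{14}\,\mathbb ER^{16}\le CL^{-2}$. Therefore
$$\delta\ge\|\varphi_{0.56}(U_k)\|_q-\|\varphi_{0.5}(U_k+V_k/2)\|_q-C/L. \tag{9}$$

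Put $z_s=Z_k\circ T^s$, and let $u(s)$ be the number of integers in $[s,s+L)\cap[0,n)$. Then $0\le u\le L$, and $u(s)=L$ for $n-L+1$ values of $s$. Also $u(s)\ne0$ for exactly $n+L-1$ values of $s$, all in $I=\{-L+1,\dots,N-L\}$. Since $\sum_{t=0}^{n-1}c_k(t-s)=u(s)-u(s+N)$, we obtain
$$U_k=\sum_{s\in I}u(s)(z_s-z_{s-N}),\qquad U_k+\frac{V_k}2=\sum_{s\in I}u(s)\Big(\frac{z_{s+N}}2+\frac{z_s}2-z_{s-N}\Big).$$
The intervals $I-N$, $I$, $I+N$ are disjoint, and together they consist of $3N=D_k$ consecutive integers. So the corresponding variables $z_s$ have pairwise disjoint supports, each of measure $\kappa p$.

Let $\rho=\kappa p(n+L-1)\ge pn/2$. The function $\varphi_{0.5}(U_k+V_k/2)$ is at most $L/2$. It vanishes unless $u(s)z_{s-N}\ne0$ for some $s\in I$. Hence
$$\|\varphi_{0.5}(U_k+V_k/2)\|_q\le0.5\,L\rho^{1/q}.$$
On the other hand, $|U_k|=L$ on a set of measure $2\kappa p(n-L+1)$. This measure is at least $8\rho/5$, because $n\ge9L$. As $(8/5)^{1/q}\ge5/4$,
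$$\|\varphi_{0.56}(U_k)\|_q\ge0.44\,L\cdot\tfrac54\,\rho^{1/q}=0.55\,L\rho^{1/q}.$$
Now (9) gives $\delta\ge L\rho^{1/q}/20-C/L\ge L(pn)^{1/q}/40-C/L$. □

### 4.2. The four criteria

In Propositions 1–4, "holds" refers to the function (6) and the filtration $(\mathcal F_i)$.

**Proposition 1.** *If $\sum_{k\in K_1}a_k^2r_k<\infty$, then (G) holds. If $(a_k^2r_k)_{k\in K_1}$ is unbounded, then (G) fails intrinsically.*

**Proof.** *Sufficient condition.* We have $\mathbb E|\Gamma|\le\sum_kp_kD_kh_k\le3\sum_{k\in K_1}a_k^2r_k+1/2<\infty$. By (5) and Lemma 4, $f=m+g-g\circ T$ with $g=g_0-\Gamma\circ T^{-1}\in\mathbb L^1$.

*Intrinsic failure.* Take $q=1$ and $n=N_k-L_k\ge N_k/2$ in Lemma 6. For every copy and every filtration, $d_1(N_k-L_k)\ge a_k^2r_k/80-C$. So $d_1$ is unbounded, and Lemma 1 excludes (G). □

**Proposition 2.** *If $\sum_{k\in K_1}\theta_ka_k^2r_k<\infty$, then (DR) holds. If $(\theta_ka_k^2r_k)_{k\in K_1}$ is unbounded, then (DR) fails intrinsically.*

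**Proof.** *Sufficient condition.* By Lemma 4, $\sum_j\|f\,\mathbb E(y\circ T^j|\mathcal F_0)\|_1<\infty$. By (5),
$$\sum_{j=1}^n\mathbb E(b_k\circ T^j|\mathcal F_0)=\sum_{i\ge0}\big(\gamma_k(i+n)-\gamma_k(i)\big)Z_k\circ T^{-i}. \tag{10}$$
Hence $Q_n=\sum_{j=1}^n\mathbb E(b\circ T^j|\mathcal F_0)$ converges almost surely to $-\Gamma$. Define $Q=L_k$ on $E_{k,i}$ for $k\in K_1$ and $i<N_k+L_k$, $Q=1$ on $E_{k,i}$ for $k\in K_2$, and $Q=0$ elsewhere. Then $|Q_n|\le Q$ and, by (7) and (4),
$$\mathbb E(|f|Q)\le\sum_{k\in K_1}p_kL_k(2L_k+\theta_kN_k)+\frac12=\sum_{k\in K_1}(2a_k^2+\theta_ka_k^2r_k)+\frac12<\infty.$$
By dominated convergence, $fQ_n$ converges in $\mathbb L^1$.

*Intrinsic failure.* Fix $k\in K_1$ and write $L,N,p,\theta$ for $L_k,N_k,p_k,\theta_k$. Let
$$U=\sum_{j=0}^{N-1}f\circ T^{-j},\qquad V=\sum_{j=1}^{2N}f\circ T^j,\qquad\Psi=\min(|f|,\theta)\operatorname{sign}(U)\,\mathbb 1_{\{|U|>L/2\}}.$$
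The function $\Psi$ is admissible in Lemma 2. By (5), (10) and Lemma 5,
$$U=\Gamma_k-\Gamma_k\circ T^{-N}+R,\qquad\mathbb E(V|\mathcal F_0)=-\Gamma_k+R',\qquad\|R\|_{16}+\|R'\|_{16}\le CL^{3/4}.$$
Since $\Psi$ is $\mathcal F_0$-measurable,
$$-\mathbb E(\Psi V)=\mathbb E(\Psi\Gamma_k)-\mathbb E(\Psi R'). \tag{11}$$
By Markov's inequality and (3), $\mu(|R|\ge L/2)\le CL^{-4}\le CpNL^{-2}$.

We bound the first term of (11) from below. The plateau $\Pi_k$ has measure $\kappa p(N-L)\ge pN/3$. On it, $|f|=\theta$ and $|\Gamma_k|=L$. Moreover $\Gamma_k\circ T^{-N}=0$ there. Indeed, the current episode starts after time $-N$, any earlier episode of level $k$ starts at a time $s\le-3N$, and $\gamma_k(-N-s)=0$ for such $s$.

Thus $\Psi\Gamma_k=\theta L$ on $\Pi_k\cap\{|R|<L/2\}$, and $|\Psi\Gamma_k|\le\theta L$ on the rest of $\Pi_k$. Outside $\Pi_k$, $\Gamma_k$ vanishes except on $\{b_k\ne0\}$. This set has measure at most $2pL$, and $|\Psi|\le1$ on it. Consequently
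$$\mathbb E(\Psi\Gamma_k)\ge\theta pLN\big(\tfrac13-CL^{-2}\big)-2pL^2.$$

For the second term, $\Psi\ne0$ requires $\Gamma_k\ne0$, or $\Gamma_k\circ T^{-N}\ne0$, or $|R|>L/2$. So $\mu(\Psi\ne0)\le CpN$. By Hölder's inequality and (3),
$$|\mathbb E(\Psi R')|\le C\theta L^{3/4}(pN)^{15/16}\le C\theta pLN\,L^{-1/8}.$$
Since $pLN=a_k^2r_k$ and $pL^2\le1$, (11) yields
$$-\mathbb E(\Psi V)\ge\theta_ka_k^2r_k\big(\tfrac13-CL_k^{-1/8}\big)-2.$$
The right-hand side is unbounded above in $k$, and the left-hand side is the same for all copies of $f$. Lemma 2 excludes (DR) for every copy and every filtration. □

**Proposition 3.** *If $\sum_{k\in K_1}a_k\ln r_k<\infty$, then (MW) holds. Otherwise (MW) fails intrinsically.*

**Proof.** *Sufficient condition.* As $f$ is adapted, $d_2(n)=\|\mathbb E(S_n(f)|\mathcal F_0)\|_2$. The contribution of $y$ is bounded in $n$, by Lemma 4. By (5),
$$\mathbb E(S_n(b_k)|\mathcal F_0)=\sum_{i=0}^{D_k-1}x_{k,i}\,Z_k\circ T^{-i},\qquad x_{k,i}=\sum_{j=0}^{n-1}c_k(i+j)=\gamma_k(i+n-1)-\gamma_k(i-1).$$
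The sets $E_{k,i}$ are disjoint, so the levels in $K_2$ together contribute a function bounded by $1$.

For $k\in K_1$, we have $|x_{k,i}|\le\min(n,L_k)$ and $\sum_i|x_{k,i}|\le2nL_k$, and there are $3N_k$ terms. So $\sum_ix_{k,i}^2\le3\min(n^2L_k,\ nL_k^2,\ N_kL_k^2)$, and
$$\|\mathbb E(S_n(b_k)|\mathcal F_0)\|_2\le\sqrt3\,a_k\min\big(n/\sqrt{L_k},\ \sqrt n,\ \sqrt{N_k}\big).$$
Summing separately over $n\le L_k$, $L_k<n\le N_k$ and $n>N_k$, we get
$$\sum_{n\ge1}n^{-3/2}\|\mathbb E(S_n(b_k)|\mathcal F_0)\|_2\le\sqrt3\,a_k(4+\ln r_k).$$
This is summable over $K_1$.

*Intrinsic failure.* Take any copy and any filtration. Lemma 6 with $q=2$ gives
$$\sum_{n=9L_k}^{N_k-L_k}\frac{d_2(n)}{n^{3/2}}\ge\frac{a_k}{40}\ln\frac{r_k-1}9-\frac C{L_k}\ge\frac{a_k\ln r_k}{200}-\frac C{L_k},$$
where we used $r_k\ge20$. By (1) and (3), these ranges of $n$ are disjoint for distinct $k$, and $\sum_k1/L_k<\infty$. So the series in (MW) diverges. □

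**Proposition 4.** *If $K_2$ is empty, then (H) holds. If $K_2$ is infinite, then (H) fails intrinsically.*

**Proof.** *Sufficient condition.* The function $f$ is regular, and $P_0(f\circ T^i)=0$ for $i<0$. By Lemma 4, $\sum_{i\ge0}\|P_0(y\circ T^i)\|_2<\infty$. Also $P_0(b\circ T^i)=\sum_kc_k(i)Z_k$. Hence, by (2),
$$\sum_{i\ge0}\|P_0(b\circ T^i)\|_2\le\sum_{k\in K_1}2L_k\sqrt{p_k}=2\sum_{k\in K_1}a_k<\infty.$$

*Intrinsic failure.* The variables $Z_k\circ T^s$, $k\in K$, $s\in\mathbb Z$, are pairwise orthogonal. They are also orthogonal to every $y\circ T^t$, because $\eta$ is centred and independent of $(\zeta_i)$. So, for $n\ge0$,
$$\mathbb E(f\cdot f\circ T^n)=\mathbb E(y\cdot y\circ T^n)+\kappa\sum_{k\in K_1}p_k\sum_ic_k(i)c_k(i+n)+(-1)^n\kappa\sum_{k\in K_2}\frac{(2L_k-n)^+}{L_k^2}.$$
The first term is summable in $n$, by (8). The absolute values of the second have sum at most $4\sum_{k\in K_1}a_k^2<\infty$. The absolute values of the third have sum at least $\sum_{k\in K_2}2\kappa=\infty$. Lemma 3 excludes (H) for every copy and every filtration. □

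### 4.3. Invariance principle and mixing

**Proposition 5.** *The function (6) satisfies the invariance principle with $\sigma^2=\|m\|_2^2\ge1/2$.*

**Proof.** By (5) and Lemma 4,
$$S_j(f)-S_j(m)=g_0-g_0\circ T^j+\Gamma\circ T^{j-1}-\Gamma\circ T^{-1}.$$
For any $X\in\mathbb L^2$, the Borel–Cantelli lemma gives $\max_{0\le s\le n}|X\circ T^s|=\mathrm o(\sqrt n)$ almost surely. This applies to $g_0$. It also applies to $h_{|\zeta_0|}$, whose second moment is $\sum_{k\in K_1}a_k^2+\sum_{k\in K_2}p_k<\infty$.

During an episode of level $k$ we have $|\Gamma\circ T^t|\le h_k$, and $\Gamma\circ T^t=0$ outside episodes. All the episodes meeting $[-1,n]$ start in $[0,n]$, except possibly the one containing $-1$. Hence $\max_{j\le n}|S_j(f)-S_j(m)|=\mathrm o(\sqrt n)$ almost surely. We conclude by the invariance principle for stationary ergodic square-integrable martingale differences ([1], Theorem 23.1). □

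**Proposition 6.** *If $\ell(L_k)\ge(k+1)^{10}$ for all $k\ge20$, then $\beta(n)=\mathrm O(\ell(n)/n)$.*

**Proof.** On a product space, replace $(\zeta_i,\xi_i)_{i\le0}$ by an independent copy and keep the variables of positive index. Let $(f^*_t)$ be the process built from the new sequence. It has the law of $(f\circ T^t)$ and is independent of $\mathcal F_0$. By the coupling inequality, $\beta(2n)$ is at most the probability that $f^*_t\ne f\circ T^t$ for some $t\ge2n$.

Put $t_n=\mathbb E(\tau_0\mathbb 1_{\{\tau_0>n\}})$, and consider three events:

- $s+\tau_s>n$ for some $s\le0$, in one of the two sequences. Its probability is at most $2\,\mathbb E(\tau_0-n)^+\le2t_n$.
- $\tau_s>n$ for some $0<s<n$. Its probability is at most $n\,\mu(\tau_0>n)\le t_n$.
- $\xi_1=\dots=\xi_n=0$. Its probability is $\lambda^n$.

Suppose that none of them occurs. For $t\ge n$, the condition "$s+\tau_s\le t$ for all $s<t$" then holds for both sequences or for neither. So the two sequences have the same episodes starting at times $t\ge n$. Episodes starting before $n$ are over by time $2n$, and the values of $\eta\circ T^t$ agree for $t\ge n$. The two processes therefore agree from time $2n$ on, and $\beta(2n)\le3t_n+\lambda^n$.

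For large $n$, let $k>20$ be the least integer with $3k^5L_k>n$. Then $n\ge L_{k-1}$, and $D_j\le3j^5L_j\le n$ for all levels $j<k$. By (4),
$$t_n\le\frac{6k^5}{L_k}\le\frac{18k^{10}}n\le\frac{18\,\ell(n)}n.$$
Since $\beta$ is nonincreasing and $\ell$ is nondecreasing, the result follows. □

## 5. Proof of the theorem

Choose $(L_k)$ inductively so that (1) holds, $L_{20}$ is as large as required in Section 4.1, and
$$\ell(L_k)\ge(k+1)^{10},\qquad L_k\ge2^kk^5\,\psi(k^5). \tag{12}$$
We describe three families of levels, one for each residue class of $k\ge20$ modulo $3$. Each is a counterexample on its own. We then superpose them.

### 5.1. Counterexample 1: failure of (G), of (DR), or of both

The integers $k\equiv0$ are put in $K_1$, with $a_k=k^{-2}$ and one of the following choices.

| Criteria to be violated | $r_k$ | $\theta_k$ | $a_k^2r_k$ | $\theta_ka_k^2r_k$ |
|---|---|---|---|---|
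| (G) only | $k^5$ | $0$ | $k$ | $0$ |
| (DR) only | $k$ | $k^4$ | $k^{-3}$ | $k$ |
| (G) and (DR) | $k^5$ | $1$ | $k$ | $k$ |

In each row, (2) holds and $\sum_ka_k\ln r_k\le5\sum_kk^{-2}\ln k<\infty$.

### 5.2. Counterexample 2: failure of (MW)

The integers $k\equiv1$ are put in $K_1$, with
$$a_k=\frac1{k\ln^2k},\qquad r_k=k,\qquad\theta_k=1.$$
Then (2) holds and, summing over this residue class,
$$\sum_ka_k^2r_k=\sum_k\theta_ka_k^2r_k=\sum_k\frac1{k\ln^4k}<\infty,\qquad\sum_ka_k\ln r_k=\sum_k\frac1{k\ln k}=\infty.$$

### 5.3. Counterexample 3: failure of (H)

The integers $k\equiv2$ are put in $K_2$. They do not enter the conditions of Propositions 1–3.

### 5.4. Superposition, proofs of (i)–(iv)

Given $\Lambda$, let $K$ consist of the following levels and no others:

- those of Section 5.1, with the appropriate row, if (G) or (DR) is outside $\Lambda$;
- those of Section 5.2, if (MW) is outside $\Lambda$;
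- those of Section 5.3, if (H) is outside $\Lambda$.

Let $f$ be the function (6) for these data. By construction:

- $(a_k^2r_k)_{k\in K_1}$ is summable if (G) is in $\Lambda$, and unbounded otherwise;
- $(\theta_ka_k^2r_k)_{k\in K_1}$ is summable if (DR) is in $\Lambda$, and unbounded otherwise;
- $\sum_{k\in K_1}a_k\ln r_k$ is finite exactly when (MW) is in $\Lambda$;
- $K_2$ is empty if (H) is in $\Lambda$, and infinite otherwise.

Propositions 1–4 give (i) and (ii). Propositions 5 and 6, with (12), give (iii).

For (iv), we use (7). In case (a), every $\theta_k$ equals $1$, so $|f|=1$. In case (b), every $\theta_k$ is $0$ or $1$, so $f$ takes its values in $\{-1,0,1\}$. In case (c), (12) gives
$$\mathbb E\,\psi(|f|)\le\psi(1)+\sum_{k\in K_1}\psi(k^5)\,\frac{3k^5}{L_k}\le\psi(1)+3\sum_{k\ge20}2^{-k}<\infty.$$
The theorem is proved. □
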